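\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\allowdisplaybreaks

\begin{document}

\title[Schr\"odinger operators with bounded nodal count]{Schr\"odinger operators whose eigenfunctions all have at most two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Schr\"odinger operator $-\Delta+V$ on a bounded domain in $\RR^d$, $d\geq 3$, with a nonnegative potential $V\in L^p$, $1\leq p<d/2$. For a generic potential in each of these classes we answer Hoffmann-Ostenhof's question whether the number of nodal domains is unbounded along the spectrum. If $p\leq (d-1)/4$, the answer is negative: the spectrum is simple, and every eigenfunction except the first has exactly two nodal domains. If $p>(d-1)/4$, the answer is positive. Generic potentials in $L^p$ are unbounded, and the question for bounded potentials is not decided here.
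\end{abstract}


\maketitle

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\RR^d$, $d\geq 3$. No regularity of its boundary is required. For $1\leq p<\infty$, put
\[
L^p_+=\{V\in L^p(\Omega)\,:\,V\geq 0\}.
\]
This is a complete metric space, so every residual subset of it (a set containing a countable intersection of dense open sets) is dense. All functions in the paper are real-valued, and $\|\cdot\|$ stands for the $L^2$ norm.

For $V\in L^1_+$, let $H_V=-\Delta+V$ be the self-adjoint operator in $L^2(\Omega)$ associated with the closed form
\[
q_V(f)=\int_\Omega(|\nabla f|^2+Vf^2)\,dx,\qquad \cD_V=\{f\in H^1_0(\Omega)\,:\,Vf^2\in L^1(\Omega)\}.
\]
It has compact resolvent. We denote its eigenvalues by $0<\lambda_1(V)\leq\lambda_2(V)\leq\ldots$ and an orthonormal basis of eigenfunctions by $u_1,u_2,\ldots$. Since $V\geq 0$, the heat kernel of $H_V$ is nonnegative and is dominated by the heat kernel of $\RR^d$ (see \cite{Davies}). Taking the time equal to $1/E$, we get
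\begin{equation}\label{e:sup}
\sum_{\lambda_j(V)\leq E}u_j(x)^2\leq E^{d/2},\qquad E>0,\quad \text{a.e. } x\in\Omega .
\end{equation}

Thus an eigenfunction $u$ is bounded. It need not be continuous, but its averages over the balls $B(x,\rho)$ converge as $\rho\to0$ at \emph{every} point $x\in\Omega$ (see Section~\ref{s:prelim}), and $u(x)$ will always mean this limit. A \emph{nodal domain} of $u$ is a connected component of $\{u>0\}$ or of $\{u<0\}$. We write $\nu(u)$ for the number of nodal domains.

There is also a way of counting which does not refer to pointwise values (cf.\ \cite{KS} for nodal domains defined through a quadratic form). Let $\nu^*(u)$ be the supremum of all $k$ such that
\begin{equation}\label{e:split}
u=f_1+\ldots+f_k,\qquad f_i\in H^1_0(\Omega)\setminus\{0\},\qquad f_if_l=0\ \text{ a.e. for } i\neq l.
\end{equation}
One always has $\nu(u)\leq\nu^*(u)$, with equality when $u$ is continuous (Lemma~\ref{l:count}). Our result holds for both counts.

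\begin{thm}\label{t:main}
Let $d\geq 3$ and $1\leq p<d/2$. For all $V$ in a residual subset of $L^p_+$, the eigenvalues of $H_V$ are simple and the following holds.
\begin{enumerate}
\item If $p\leq\frac{d-1}{4}$, then
\[
\nu(u_j)=\nu^*(u_j)=2\quad\text{for every } j\geq 2 .
\]
\item If $p>\frac{d-1}{4}$, then
\[
\limsup_{j\to\infty}\nu(u_j)=\limsup_{j\to\infty}\nu^*(u_j)=\infty .
\]
\end{enumerate}
\end{thm}

\begin{ex}
For a generic nonnegative integrable potential, the nodal count is unbounded if $d=3,4$ and never exceeds $2$ if $d\geq5$. For square integrable potentials the change takes place between $d=8$ and $d=9$. For instance, let $\Omega$ be the unit ball in $\RR^9$. The radial eigenfunctions of the Dirichlet Laplacian have $1,2,3,\ldots$ nodal domains, and none of these numbers can be lowered by a sufficiently small bounded potential. Nevertheless, there are potentials $V\geq0$ of arbitrarily small $L^2$ norm for which no eigenfunction of $H_V$ has more than two nodal domains.
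\end{ex}

Upper bounds for the nodal count are classical. For regular potentials, Courant's theorem gives $\nu(u_j)\leq j$, and Pleijel \cite{Pleijel} improved this asymptotically for membranes; see \cite{AHH} for refinements for Schr\"odinger operators. There is no lower bound growing with $j$: Stern (see \cite{CH}) and Lewy \cite{Lewy} found eigenfunctions of the square and of the sphere with arbitrarily large eigenvalues and two nodal domains. Hoffmann-Ostenhof \cite{OWR} asked whether the nodal count must at least tend to infinity along \emph{some} sequence of eigenfunctions. This is clear when the variables separate. It holds for random spherical harmonics by the work of Nazarov and Sodin \cite{NS}. Following the approach of Ghosh, Reznikov and Sarnak \cite{GRS} to Maass forms, it has also been established for several classes of surfaces with ergodic dynamics and a reflection or a boundary; see, for instance, \cite{JZ16}.

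The closest earlier work in the negative direction is that of Jung and Zelditch \cite{JZ20}. For generic Kaluza--Klein metrics on non-trivial circle bundles over surfaces, they proved that every eigenfunction has two nodal domains, except for the infinitely many eigenfunctions pulled back from the base. They also constructed an orthonormal eigenbasis of the flat $3$-torus whose non-constant members have two nodal domains. That torus has other eigenfunctions with arbitrarily many nodal domains, so neither example answers the question. The nodal sets of finitely many eigenfunctions can be controlled by a suitable choice of the metric \cite{EPS}, but this gives no information about the rest of the spectrum.

To our knowledge, Theorem~\ref{t:main} provides the first Schr\"odinger operators with compact resolvent for which the nodal count is bounded over all eigenfunctions. It also identifies the exponent at which this behavior stops being generic. We stress what is not proved. Hoffmann-Ostenhof's question is usually asked for smooth metrics or bounded potentials, and we do not decide it in that setting: our potentials are unbounded on every open set. The theorem shows that, in dimensions $d\geq5$, a positive answer has to use more about the potential than its sign and its norm in $L^{(d-1)/4}$.

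\section{Outline of the proof}\label{s:outline}

Both parts of Theorem~\ref{t:main} come from comparing two exponentially small quantities. Suppose that a tube of length $\ell$ and radius $r$ starts in a region where an eigenfunction is positive, and that we surround it by a potential wall of thickness $r$ and height $h$. The positive values entering the tube are damped along it by a factor of about $e^{-\ell/r}$. The values outside the tube, of either sign, are damped across the wall by a factor of about $e^{-r\sqrt h}$. So the eigenfunction should stay positive in the tube when $h$ is a large multiple of $\ell^2/r^4$. The $p$-th power of the $L^p$ norm of such a wall is of order $\ell^{2p+1}r^{d-1-4p}$. This explains the exponent $(d-1)/4$ and leads to our first step.

\begin{thm}\label{t:merge}
Let $1\leq p\leq(d-1)/4$ and $j\geq2$. Let $V\geq 0$ be bounded and let $\lambda_j(V)$ be simple. For any $\varepsilon>0$ there is a bounded $V'\geq V$ with $\|V'-V\|_{L^p}<\varepsilon$ such that $\lambda_j(V')$ is simple and its normalized eigenfunction $u'$ has nodal domains $D_+$ and $D_-$ with
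\[
\|u'\|_{L^2(\Omega\setminus(D_+\cup D_-))}<\varepsilon .
\]
\end{thm}

We prove Theorem~\ref{t:merge} in Section~\ref{s:merge}.

The second step says that, above the critical exponent, no potential of bounded norm can produce such a tube. By a \emph{shell} we mean a set
\[
\cA=\{x\,:\,R<|x-z|<R+3\omega\},\qquad R,\omega>0,
\]
whose closure lies in $\Omega$. Its middle third is $\cA'=\{x: R+\omega<|x-z|<R+2\omega\}$.

\begin{thm}\label{t:stable}
Let $p\geq1$ and $p>(d-1)/4$. For any shell $\cA$ and any $\Lambda\geq1$ there is $\varepsilon>0$ with the following property. If $V\in L^p_+$, $\|V\|_{L^p}\leq\Lambda$, and $u$ is a normalized eigenfunction of $H_V$ with eigenvalue at most $\Lambda$ such that
\begin{equation}\label{e:mostly}
|\{x\in\cA\,:\,u(x)>-1/\Lambda\}|\leq\varepsilon,
\end{equation}
then $u\leq0$ everywhere in $\cA'$.
\end{thm}

Section~\ref{s:stable} contains the proof. It alternates two classical tools over a sequence of scales. One is the weighted energy estimate of Agmon \cite{Agmon}, familiar from the study of tunneling between potential wells \cite{HS}. Here it expresses the fast decay of subsolutions on thin sets, a principle going back to Carleman and Landis. The other is Moser's logarithmic estimate \cite{Moser}, which Brezis and Ponce \cite{BP} used to prove Ancona's strong maximum principle for integrable potentials.

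The third step creates many nodal domains inside a small potential well.

\begin{thm}\label{t:well}
Let $1\leq p<d/2$, let $V\geq0$ be bounded and let $N\geq1$. For any $\varepsilon>0$ there is a bounded $V'\geq V$ with $\|V'-V\|_{L^p}<\varepsilon$ such that $H_{V'}$ has a simple eigenvalue whose eigenfunction is alternately strictly negative and strictly positive on the closures of $2N+1$ disjoint concentric shells, the innermost one being negative.
\end{thm}

This is shown in Section~\ref{s:well}.

Let us derive Theorem~\ref{t:main} from these statements and the three elementary lemmas of Section~\ref{s:prelim}. Let $\cS_j$ be the set of $V\in L^p_+$ such that $\lambda_j(V)$ is simple and, if $j\geq2$, the function $u_j$ takes both signs. By Lemma~\ref{l:cont} it is open. Bounded potentials are dense in $L^p_+$, and for them the first eigenfunction has no zeros, so all the others change sign. Hence $\cS_j$ is dense by Lemma~\ref{l:simple}, and $\cS=\bigcap_j\cS_j$ is residual.

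Assume that $p\leq(d-1)/4$. For integers $j\geq2$ and $m\geq1$, let $\cB_{j,m}$ be the set of $V\in L^p_+$ for which some normalized eigenfunction $u$ with eigenvalue $\lambda_j(V)$ has a decomposition \eqref{e:split} with $k=3$ and $\|f_i\|\geq1/m$, $i=1,2,3$. In such a decomposition $\|\nabla f_i\|^2\leq\|\nabla u\|^2\leq\lambda_j(V)$. Therefore, along a convergent sequence of potentials in $\cB_{j,m}$, we can pass to a subsequence on which the three summands converge weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. By Lemma~\ref{l:cont}, the limits give a decomposition of the same kind. So $\cB_{j,m}$ is closed.

A potential $V'$ given by Theorem~\ref{t:merge} with $\varepsilon<1/m$ does not belong to $\cB_{j,m}$. Indeed, $u'$ is continuous, so by Lemma~\ref{l:count}(2) one of any three summands vanishes on $D_+\cup D_-$ and has norm less than $\varepsilon$. In view of Lemma~\ref{l:simple}, such $V'$ are dense. Thus $\cB_{j,m}$ is nowhere dense. For $V$ in the residual set $\cS\setminus\bigcup_{j,m}\cB_{j,m}$ and $j\geq2$ we have $2\leq\nu(u_j)\leq\nu^*(u_j)\leq2$. This is part (1).

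Assume now that $p>(d-1)/4$. Take $V'$ from Theorem~\ref{t:well}, with its simple eigenvalue $\lambda_j(V')$ and normalized eigenfunction $u'$. Choose $\Lambda>\max(1,\lambda_j(V'),\|V'\|_{L^p})$ so that $|u'|\geq2/\Lambda$ on the shells. If $V\in L^p_+$ is close to $V'$, then, by Lemma~\ref{l:cont}, $H_V$ has a normalized eigenfunction $u$ close to $u'$ in $L^2(\Omega)$, with eigenvalue below $\Lambda$. Hence \eqref{e:mostly} holds on each of the $N+1$ negative shells, and $u\leq0$ on their middle thirds by Theorem~\ref{t:stable}. Also, $u$ takes positive values on each of the $N$ shells between them. So $\nu(u)\geq N$. We conclude that, for every $N$, the set of potentials having an eigenfunction with $\nu\geq N$ contains a dense open set. For $V\in\cS$ each $\nu(u_j)$ is finite by Lemma~\ref{l:count}, and part (2) follows.

\section{Proof of Theorem~\ref{t:merge}}\label{s:merge}

\subsection{Eigenfunctions for integrable potentials}\label{s:prelim}
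In this subsection $d\geq3$ is arbitrary. Let $V\in L^1_+$ and $H_Vu=\lambda u$. Put $u^\pm=\max(\pm u,0)$. Testing the equation with $\varphi\min(u^\pm/\delta,1)$, where $0\leq\varphi\in C_c^\infty(\Omega)$, and letting $\delta\to0$, we get
\begin{equation}\label{e:sub}
-\Delta u^\pm\leq\lambda u^\pm
\end{equation}
in the weak sense. As $u$ is bounded, the functions $u^\pm+C|x|^2$ are subharmonic for large $C$. Their averages over $B(x,\rho)$ are monotone in $\rho$. This justifies our definition of $u(x)$. A non-strict bound on $u$ which holds almost everywhere in an open set then holds at all of its points.

\begin{lem}\label{l:count}
Let $u$ be an eigenfunction of $H_V$ with eigenvalue $\lambda_j(V)$.
\begin{enumerate}
\item We have $\nu(u)\leq\nu^*(u)$.
\item If $u$ is continuous, then on each nodal domain all but one of the summands in \eqref{e:split} vanish a.e. In particular, $\nu(u)=\nu^*(u)$.
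\item If $\lambda_j(V)$ is simple, then $\nu^*(u)\leq j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\{u>0\}$ has at least $k$ components, it is covered by pairwise disjoint open sets $O_1,\ldots,O_k\subset\Omega$, each of which meets it. The function $u$ is locally absolutely continuous on almost every line parallel to a coordinate axis \cite[\S4.9]{EG}, and $u^+=0$ on $\Omega\cap\partial O_i$. Hence $f_i=u^+1_{O_i}$ has the same property and $|\nabla f_i|\leq|\nabla u|$. So $f_i\in H^1(\Omega)$, and $0\leq f_i\leq u^+$ implies $f_i\in H^1_0(\Omega)$. The average of $u$ over some ball in $O_i$ is positive, so $f_i\neq0$. The same applies to $\{u<0\}$.

(2) On a nodal domain $D$, the function $f_i/u$ belongs to $W^{1,1}_{\rm loc}(D)$ and takes only the values $0$ and $1$. It is therefore constant.

(3) The summands in \eqref{e:split} belong to $\cD_V$ and are orthogonal both in $L^2(\Omega)$ and with respect to $q_V$. Testing the equation with $f_i$ gives $q_V(f_i)=\lambda_j(V)\|f_i\|^2$. By the min-max principle, $\lambda_k(V)\leq\lambda_j(V)$.
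\end{proof}

Case (b) of the next lemma is an instance of the fact that sets of zero capacity do not affect the spectrum; cf.\ \cite{RT}.

\begin{lem}\label{l:cont}
Let $V_n,V\in L^1_+$. Assume that either
\begin{itemize}
\item[(a)] $V_n\to V$ in $L^1(\Omega)$, or
\item[(b)] $V$ is bounded, and $V_n=V$ outside the $r_n$-neighborhood of a closed segment $S\subset\Omega$, where $r_n\to0$.
\end{itemize}
Then $\lambda_j(V_n)\to\lambda_j(V)$ for each $j$. Normalized eigenfunctions for $\lambda_j(V_n)$ form a precompact sequence in $L^2(\Omega)$, whose limit points are eigenfunctions for $\lambda_j(V)$. In case {\rm(b)}, a subsequence which converges in $L^2(\Omega)$ converges locally uniformly on $\Omega\setminus S$.
\end{lem}

\begin{proof}
The operators $R_n=H_{V_n}^{-1}$ and $R=H_V^{-1}$ are uniformly bounded from $L^2(\Omega)$ to $H^1_0(\Omega)$. We first check that $R_n\to R$ weakly. Their kernels are dominated by $C|x-y|^{2-d}$, so they are uniformly bounded in $L^\infty(\Omega)$. For bounded $f$ and $g$, the functions $Rf$ and $R_ng$ then lie in both form domains, and
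\[
\langle (R-R_n)f,g\rangle=\int_\Omega(V_n-V)\,Rf\,R_ng\,dx .
\]
This settles case (a). In case (b), a weak limit point $v$ of $R_nf$ in $H_0^1(\Omega)$ satisfies $q_V(v,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in C_c^\infty(\Omega\setminus S)$. These functions are dense in $H^1_0(\Omega)$, because a segment has zero capacity when $d\geq3$. So $v=Rf$.

By Rellich's theorem, $R_n\to R$ strongly. If $f_n\to f$ weakly, then $\langle R_nf_n,g\rangle=\langle f_n,R_ng\rangle\to\langle Rf,g\rangle$, and Rellich's theorem gives $R_nf_n\to Rf$. As also $Rf_n\to Rf$, we obtain $\|R_n-R\|\to0$. This implies the statements on eigenvalues and on convergence in $L^2(\Omega)$. The last statement follows from interior elliptic estimates.
\end{proof}

The following argument is the standard one for generic simplicity \cite{Albert,Uhl}.

\begin{lem}\label{l:simple}
Let $V\geq0$ be bounded, $J\geq1$ and $\varepsilon>0$. There is $W$ with $0\leq W\leq\varepsilon$ such that $\lambda_1(V+W),\ldots,\lambda_J(V+W)$ are simple.
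\end{lem}

\begin{proof}
Increasing $J$, we may assume that $\lambda_J(V)<\lambda_{J+1}(V)$. Start from $V+\varepsilon/2$. Suppose that $u,v$ are orthonormal eigenfunctions for one of the first $J$ eigenvalues. If the compressions to this eigenspace of both bounded functions $u^2-v^2$ and $uv$ were scalar, we would have $\int(u^2-v^2)^2=\int u^2v^2=0$, which is absurd. By first order perturbation theory, adding a small multiple of one of them splits the eigenvalue, while distinct eigenvalues among the first $J+1$ stay distinct. At most $J$ such steps are needed.
\end{proof}

\subsection{Estimates in the wall}
From now until the end of the section, $1\leq p\leq(d-1)/4$, so that $d\geq5$. All potentials in the rest of the section are bounded, so all eigenfunctions are continuous.

\begin{lem}\label{l:decay}
Let $-\Delta v+Qv=0$ near $\overline{B(x,\rho)}$, where $Q$ is bounded. If $Q\geq k^2$, $k>0$, and $|v|\leq M$ in this ball, then $|v(x)|\leq2dMe^{-k\rho/\sqrt d}$.
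\end{lem}

\begin{proof}
The function $\Theta(z)=2Me^{-k\rho/\sqrt d}\sum_{i=1}^d\cosh k(z_i-x_i)$ satisfies $\Delta\Theta=k^2\Theta$, and $\Theta\geq M$ on $\partial B(x,\rho)$. By the maximum principle, $|v|\leq\Theta$ in the ball.
\end{proof}

For $r,h>0$, let $G$ be a positive radial solution of
\[
\Delta_yG=h\,1_{\{r<|y|<2r\}}G,\qquad y\in\RR^{d-1}.
\]
It equals a constant $G_0$ for $|y|\leq r$, does not decrease with $|y|$, and has the form $c_1-c_2|y|^{3-d}$ for $|y|\geq2r$. We normalize it by $c_1=1$. Then $0\leq c_2\leq(2r)^{d-3}$, so
\begin{equation}\label{e:G1}
G_0\leq G\leq1,\qquad G(y)\geq\tfrac12\quad\text{for } |y|\geq4r .
\end{equation}
Moreover,
\begin{equation}\label{e:G2}
\tfrac12e^{-3r\sqrt h}\leq G_0\leq2d\,e^{-r\sqrt h/(2\sqrt d)} .
\end{equation}
For the upper bound, regard $G$ as a function on $\RR\times\RR^{d-1}$ and apply Lemma~\ref{l:decay} to a ball of radius $r/2$ centered at a point with $|y|=3r/2$. For the lower bound, note that the radial logarithmic derivative $g=G'/G\geq0$ vanishes at $r$ and satisfies $g'\leq h-g^2$. Hence $g\leq\sqrt h$, and we integrate from $r$ to $4r$.

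\subsection{Positivity along a segment}

\begin{prop}\label{p:tube}
Let $V\geq0$ be bounded, let $\lambda_j(V)$ be simple with normalized eigenfunction $u$, and let $\kappa>\lambda_j(V)^{1/2}$. Let $[a,b]\subset\Omega$ be a segment of length $\ell\leq1/(2\kappa)$ with $u(a)>0$. Then any neighborhood of $[a,b]$ contains a closed segment $S\subset\Omega$ such that $a\notin S$, such that $b\notin S$ if $u(b)>0$, and with the following property. For all small $r>0$ there is a bounded function $W_r\geq0$, supported in the closed $5r$-neighborhood of $S$, with
\begin{equation}\label{e:cost}
\|W_r\|_{L^p}^p\leq C\ell^{2p+1}r^{d-1-4p},\qquad C=C(d,p),
\end{equation}
for which $u_r>0$ on $[a,b]$. Here $u_r$ is the normalized $j$-th eigenfunction of $H_{V+W_r}$, with the sign chosen so that $u_r\to u$ as $r\to0$.
\end{prop}

\begin{proof}
Use coordinates $x=(s,y)\in\RR\times\RR^{d-1}$ with $a=(0,0)$ and $b=(\ell,0)$. If $u(b)>0$, we leave the far end of the tube open, and otherwise we close it. We refer to these as the open case and the closed case. Put $M=\kappa^{d/2}$.

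\emph{Step 1: the potential.} In the open case, choose $c,\rho>0$ and $0<s_1<s_2<\ell$ such that the cylinder $[0,\ell]\times\{|y|\leq\rho\}$ lies in $\Omega$ and $u>c$ on its parts $s\leq s_1$ and $s\geq s_2$. Put $\sigma_1=s_1/2$ and $\sigma_2=(s_2+\ell)/2$.

In the closed case, choose $\beta\in(\ell,2\ell)$ close to $\ell$. Then choose $c,\rho>0$ and $s_1\in(0,\ell)$ such that the cylinder $[0,\beta]\times\{|y|\leq\rho\}$ lies in $\Omega$ and $u>c$ on its part $s\leq s_1$. Put $\sigma_1=s_1/2$ and $s_2=\sigma_2=\beta$.

On $[0,2\ell]$, where $\cos\kappa s\geq1/2$, consider the function
\[
f(s)=A_1(s_1-s)_+^2+A_2(s-s_2)_+^2-4M\cos\kappa s .
\]
We determine $A_1>0$ by $f(\sigma_1)=0$. In the open case we determine $A_2>0$ by $f(\sigma_2)=0$, and in the closed case we take $A_2=0$. We have
\begin{equation}\label{e:f}
f''\geq4M\kappa^2\cos\kappa s\geq\max(2M\kappa^2,-\kappa^2f),\qquad f\leq-2M\ \text{ on } [s_1,s_2].
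\end{equation}
By convexity, $f<0$ on $(\sigma_1,\sigma_2)$ and $f>0$ to the left of $\sigma_1$. In the open case also $f>0$ to the right of $\sigma_2$. Choose $\alpha\in(0,\sigma_1)$ close to $\sigma_1$ and, in the open case, $\beta\in(\sigma_2,\ell)$ close to $\sigma_2$, so that
\begin{equation}\label{e:fsmall}
0\leq f\leq c,\qquad \|V\|_{L^\infty}f\leq2M\kappa^2\qquad\text{on }[\alpha,\beta]\setminus[\sigma_1,\sigma_2].
\end{equation}
None of these choices depends on $r$.

Let $S=[\sigma_1,\sigma_2]\times\{0\}$ and $h=K^2\ell^2r^{-4}$, where $K=K(d)$ will be fixed in Step 3. Let $W_r$ be $h$ times the indicator function of the wall
\[
\{\sigma_1<s<\sigma_2,\ r<|y|<2r\}.
\]
In the closed case we add to it $17dh$ times the indicator function of the ball of radius $5r$ centered at $(\beta,0)$. For $r\leq\ell$, the support of $W_r$ has volume at most $C(d)\ell r^{d-1}$, which gives \eqref{e:cost}. By Lemma~\ref{l:cont}(b), for small $r$ the eigenvalue $\lambda=\lambda_j(V+W_r)$ is simple and less than $\kappa^2$, and $u_r\to u$ locally uniformly on $\Omega\setminus S$. By \eqref{e:sup}, $|u_r|\leq M$. From now on $r$ is sufficiently small.

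\emph{Step 2: a lower bound for $u_r$.} We claim that
\begin{equation}\label{e:lower}
u_r(s,y)\geq f(s)G(y)\qquad\text{in } U=(\alpha,\beta)\times\{|y|<\rho\}.
\end{equation}
The function $fG$ belongs to $W^{2,\infty}(U)$. For $L=-\Delta+V+W_r-\lambda$ we have
\[
L(fG)=G\left(-f''+\bigl(V+W_r-h1_{\{r<|y|<2r\}}-\lambda\bigr)f\right).
\]
For $\sigma_1<s<\sigma_2$ we have $f<0$ and $W_r\geq h1_{\{r<|y|<2r\}}$, so the expression in the large parentheses is at most $-f''-\kappa^2f$. For $s\notin[\sigma_1,\sigma_2]$ we have $f\geq0$ and $W_r=0$ in $U$, so it is at most $-f''+Vf$. By \eqref{e:f} and \eqref{e:fsmall}, $L(fG)\leq0$ in $U$. The lowest Dirichlet eigenvalue of $-\Delta$ on $U$ is at least $\pi^2/(2\ell)^2>\kappa^2$. Hence $L$ is coercive on $H^1_0(U)$ and obeys the weak maximum principle. It remains to verify \eqref{e:lower} on $\partial U$.

Consider the part of $\partial U$ where $s\leq s_1$, together with the part where $s\geq s_2$ in the open case. It is compact and disjoint from $S$, so $u_r>c\geq fG$ there. At points of $\partial U$ with $s_1\leq s\leq s_2$ and $|y|\geq4r$, we have $fG\leq-M\leq u_r$ by \eqref{e:G1} and \eqref{e:f}. What is left, in the closed case only, is the disk $s=\beta$, $|y|<4r$. For $x$ in this disk, $V+W_r-\lambda\geq16dh$ on $B(x,r)$. Since $r\sqrt h=K\ell/r\to\infty$, Lemma~\ref{l:decay} and \eqref{e:G2} give
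\[
|u_r(x)|\leq2dMe^{-4r\sqrt h}\leq Me^{-3r\sqrt h}\leq2MG_0\leq-f(\beta)G(y).
\]
This proves \eqref{e:lower}.

\emph{Step 3: a Harnack chain.} In the tube $Z=\{-r<s<\ell+r,\ |y|<r\}$ we have $W_r=0$. Put $\eta=4MG_0$. By \eqref{e:lower}, $u_r\geq-\eta$ on $Z\cap U$. On $Z\setminus U$ we have $u_r>0$, by uniform convergence near $[0,\alpha]\times\{0\}$ and, in the open case, near $[\beta,\ell]\times\{0\}$. So $v=u_r+\eta$ is nonnegative in $Z$, and there
\[
-\Delta v+(V-\lambda)v=(V-\lambda)\eta .
\]
We may assume that $r^2\|V-\lambda\|_{L^\infty}\leq1$. For $x\in[a,b]$, rescale $B(x,r)\subset Z$ to the unit ball and apply the Harnack inequality for inhomogeneous equations \cite[Theorems 8.17 and 8.18]{GT}. We get
\[
\sup_{B(x,r/2)}v\leq C_0\Bigl(\inf_{B(x,r/2)}v+\eta\Bigr),
\]
where $C_0\geq2$ depends only on $d$. Thus $v(x')\geq v(x)/C_0-\eta$ whenever $|x'-x|\leq r/2$. We start from $v(a)\geq c$, and any point of $[a,b]$ is reached in at most $2\ell/r+1$ steps. Hence
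\[
u_r\geq cC_0^{-1-2\ell/r}-3\eta\qquad\text{on }[a,b].
\]
Now take $K=6\sqrt d\,\log C_0$. By \eqref{e:G2}, $\eta\leq8dMC_0^{-3\ell/r}$, so the right-hand side is positive for small $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:merge}}
When $p=(d-1)/4$, the bound \eqref{e:cost} does not tend to zero with $r$. But its constant does not depend on $V$, and it is very small for short segments. We therefore join two nodal domains by many short tubes, each much thinner than the previous one.

\begin{prop}\label{p:join}
Let $V\geq0$ be bounded and let $\lambda_j(V)$ be simple, with normalized eigenfunction $u$. Let $D_1,\ldots,D_k$ be nodal domains of $u$, where $u$ has the same sign on $D_1$ and $D_2$. For any $\delta>0$ there is a bounded $V'\geq V$ such that $\lambda_j(V')$ is simple and has a normalized eigenfunction $u'$ with the following properties. We have
\[
\|V'-V\|_{L^p}<\delta,\qquad\|u'-u\|<\delta,
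\]
and $u'$ has nodal domains $D_1',\ldots,D_k'$, not necessarily distinct, such that $D_i'$ has the sign of $D_i$, $|D_i\setminus D_i'|<\delta$, and $D_1'=D_2'$.
\end{prop}

\begin{proof}
We begin with an observation about Proposition~\ref{p:tube}. Let $D$ be a nodal domain of $u$. The open set $D\setminus S$ is connected, because $d\geq3$, and $u_r\to u$ uniformly on its compact subsets. Fix a point of $D\setminus S$, and call the nodal domain $D^r$ of $u_r$ containing it the \emph{successor} of $D$. Any given compact subset of $D\setminus S$ lies in $D^r$ for small $r$. In particular, $|D\setminus D^r|\to0$.

We may assume that $D_1\neq D_2$ and that $u>0$ on both. Put $\kappa=(\lambda_j(V)+1)^{1/2}$. Join a point $x_0\in D_1$ to a point $z\in D_2$ by a simple polygonal arc in $\Omega$, of length $L$ say. Subdivide it into segments $[x_{i-1},x_i]$, $i=1,\ldots,n$, with $x_n=z$, of lengths $\ell_i\leq\ell_0\leq\min(1,1/(2\kappa))$.

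We apply Proposition~\ref{p:tube} to these segments in turn. After each step we replace the potential by $V+W_r$, the eigenfunction by $u_r$, and each of the $k$ nodal domains by its successor. At each step $r\leq1$ is taken so small that the $j$-th eigenvalue stays simple and below $\kappa^2$, the eigenfunction moves by less than $\delta/n$ in $L^2(\Omega)$, and each domain loses measure less than $\delta/n$.

We can also arrange that, before the $i$-th step, $x_{i-1}$ lies in the current first domain and $z$ lies in the current second domain. Indeed, suppose that this holds for $i$. Since $x_{i-1}\notin S$, this point lies in the successor of the first domain for small $r$. So does the whole segment $[x_{i-1},x_i]$, on which $u_r>0$. If $i<n$, we choose $S$ so close to $[x_{i-1},x_i]$ that $z\notin S$. If $i=n$, then $z\notin S$ because the current eigenfunction is positive at $z$. In both cases $z$ lies in the successor of the second domain for small $r$.

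After the last step both domains contain $z$, so they coincide. By \eqref{e:cost}, the total change of the potential has $L^p$ norm at most
\[
C^{1/p}\sum_{i=1}^n\ell_i^{2+1/p}\leq C^{1/p}L\ell_0 .
\]
This is less than $\delta$ if $\ell_0$ was chosen small enough.
\end{proof}

Now let $V$ be as in Theorem~\ref{t:merge}, with normalized $j$-th eigenfunction $u$. The nodal domains of $u$ are open, so there are at most countably many of them, and both signs occur because $j\geq2$. Choose finitely many, $D_1,\ldots,D_k$, including both signs, such that the $L^2$ norm of $u$ outside their union is less than $\varepsilon/2$. Apply Proposition~\ref{p:join} at most $k-2$ times, until only one domain of each sign, $D_+$ and $D_-$, is left in the list. The resulting $V'$ and $u'$ satisfy $\|V'-V\|_{L^p}\leq k\delta$ and
\[
\|u'\|_{L^2(\Omega\setminus(D_+\cup D_-))}\leq k\delta+\frac\varepsilon2+\|u\|_{L^\infty}(k^2\delta)^{1/2}.
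\]
Taking $\delta$ small, we obtain Theorem~\ref{t:merge}.

\section{Proof of Theorem~\ref{t:stable}}\label{s:stable}

Let $V$ and $u$ be as in Theorem~\ref{t:stable}, and let $\lambda\leq\Lambda$ be the eigenvalue. We place the center of $\cA$ at the origin and extend $V$ by zero. Constants in this section depend only on $d$, $p$, $\Lambda$ and $\cA$.

\subsection{Good spheres}
Since $(d-1)/p<4$, we can fix $\gamma\in(0,1)$ with $(d-1)/p\leq2+2\gamma$. Consider the closed set
\[
T=\Bigl\{t\in\RR\,:\,\int_{\{||x|-t|<\sigma\}}V^p\,dx\leq K\sigma\ \text{ for all }\sigma>0\Bigr\}.
\]
Apply the Hardy--Littlewood maximal inequality on the line to the function $t\mapsto\int_{|x|=t}V^p$, whose integral is at most $\Lambda^p$. It shows that $|\RR\setminus T|\leq\omega/4$ for a suitable constant $K$, which we now fix. By H\"older's inequality,
\begin{equation}\label{e:Morrey}
\rho^{2-d}\int_{B(x,2\rho)}V\,dx'\leq C\rho^{2-(d-1)/p}\leq C\rho^{-2\gamma},\qquad |x|\in T,\quad0<\rho\leq1 .
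\end{equation}

We measure the depth of a point in the shell by counting good spheres only:
\[
\tau(x)=\min\bigl(|T\cap(R,|x|)|,\ |T\cap(|x|,R+3\omega)|\bigr),\qquad x\in\cA,
\]
and $\tau=0$ outside $\cA$. The function $\tau$ is $1$-Lipschitz, and $\nabla\tau(x)=0$ for almost all $x$ with $|x|\notin T$. Moreover,
\begin{equation}\label{e:depth}
\tau\geq3\omega/4\quad\text{on }\cA'.
\end{equation}

\subsection{A lower bound for the negative part}

\begin{lem}\label{l:log}
There is a constant $A>0$ such that $\mu(\rho)=\exp(-A\rho^{-\gamma})$ has the following property. Let $|x|\in T$, $\rho\leq1$ and $B(x,2\rho)\subset\Omega$. Suppose that $u\leq\mu(\rho/2)$ on $B(x,2\rho)$, and that $u\leq-\mu(\rho)$ on at least half of $B(x,\rho)$ in measure. Then $u\leq-\mu(\rho/2)$ on at least half of $B(x,\rho/2)$.
\end{lem}

\begin{proof}
Suppose first that $u\leq\eta$ on $B(x,2\rho)$ for an arbitrary $\eta>0$. Then $w=2\eta-u$ satisfies $w\geq\eta$ and $w\geq|u|$ in this ball. Take $\chi\in C_c^\infty(B(x,2\rho))$ with $0\leq\chi\leq1$, $\chi=1$ on $B(x,\rho)$ and $|\nabla\chi|\leq2/\rho$. The function $\chi^2/w$ is bounded and belongs to $H^1_0(\Omega)$, hence to $\cD_V$. Testing the eigenvalue equation with it, we get
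\[
\int\chi^2\frac{|\nabla u|^2}{w^2}+2\int\chi\,\frac{\nabla\chi\cdot\nabla u}{w}=\int(\lambda-V)\chi^2\,\frac uw\leq\int(\lambda+V)\chi^2 .
\]
For $F=\log w$, the Cauchy--Schwarz inequality and \eqref{e:Morrey} give
\[
\int_{B(x,\rho)}|\nabla F|^2\leq2\int(\lambda+V)\chi^2+4\int|\nabla\chi|^2\leq C\rho^{d-2-2\gamma}.
\]
Let $\bar F$ be the mean of $F$ over $B(x,\rho)$. By the Poincar\'e and Chebyshev inequalities, there are a constant $C_1$, independent of $\eta$, and a set $Y\subset B(x,\rho)$ such that
\[
|F-\bar F|\leq C_1\rho^{-\gamma}\ \text{ on } Y,\qquad|B(x,\rho)\setminus Y|<\tfrac12|B(x,\rho/2)| .
\]

Define $A$ by $(2^\gamma-1)A=2C_1+\log3$, and take $\eta=\mu(\rho/2)$. By assumption, $Y$ contains a point where $u\leq-\mu(\rho)$, and $w\geq\mu(\rho)$ at this point. Therefore, on all of $Y$,
\[
2\eta-u\geq\mu(\rho)\exp(-2C_1\rho^{-\gamma})\geq3\eta .
\]
So $u\leq-\eta$ on $Y$, and $Y$ covers more than half of $B(x,\rho/2)$.
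\end{proof}

\subsection{Decay of the positive part}
By the Sobolev and H\"older inequalities, there is $\varepsilon_0=\varepsilon_0(d,\Lambda)>0$ such that
\begin{equation}\label{e:FK}
2\Lambda\|g\|^2\leq\|\nabla g\|^2\qquad\text{if } g\in H^1_0(\Omega),\ |\{g\neq0\}|\leq\varepsilon_0 .
\end{equation}
From now on we assume that $\varepsilon\leq\varepsilon_0$ in \eqref{e:mostly}.

\begin{lem}\label{l:Agmon}
There are constants $c,C>0$ with the following property. Let $0<\rho\leq1/2$, $\sigma\geq\rho$ and $\delta\geq8\rho$. Suppose that $u\leq0$ on at least half of $B(x,\rho)$ for every $x$ in the set
\[
X=\{x\,:\,|x|\in T,\ \tau(x)>\sigma\}.
\]
Then, for every $x$ with $\tau(x)>\sigma+\delta$,
\[
\sup_{B(x,2\rho)}u\leq C\rho^{-1-d/2}e^{-c\delta/(2\rho)} .
\]
\end{lem}

\begin{proof}
Let $\zeta=\exp\bigl(c(\tau-\sigma)_+/\rho\bigr)-1$, with $c$ to be chosen, and let $g=\zeta u^+$. Then $|\nabla\zeta|\leq c\rho^{-1}(\zeta+1)1_X$ almost everywhere. Testing the eigenvalue equation with $\zeta^2u^+$, we obtain the weighted identity
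\[
\|\nabla g\|^2+\int Vg^2=\lambda\|g\|^2+\int|\nabla\zeta|^2(u^+)^2 .
\]
The function $g$ vanishes outside $\cA\cap\{u>0\}$, so \eqref{e:FK} applies to it. As $V\geq0$ and $\|u\|=1$, we get
\begin{equation}\label{e:energy}
\tfrac12\|\nabla g\|^2\leq2c^2\rho^{-2}\Bigl(\int_Xg^2+1\Bigr).
\end{equation}

The balls of radius $\rho$ centered at a maximal $\rho$-separated subset of $X$ cover $X$, with multiplicity bounded in terms of $d$. They lie in $\cA$, and $g$ vanishes on at least half of each of them. The Poincar\'e inequality in these balls gives
\[
\int_Xg^2\leq C_2\rho^2\|\nabla g\|^2,\qquad C_2=C_2(d).
\]
Take $c=(8C_2)^{-1/2}$. Then \eqref{e:energy} yields $\|\nabla g\|^2\leq8c^2\rho^{-2}$, and $\|g\|\leq2c/\rho$ by \eqref{e:FK}.

If $\tau(x)>\sigma+\delta$, then $\tau-\sigma\geq\delta/2$ on $B(x,4\rho)$, and so $\zeta\geq(1-e^{-4c})e^{c\delta/(2\rho)}$ on this ball. Hence
\[
\|u^+\|_{L^2(B(x,4\rho))}\leq C\rho^{-1}e^{-c\delta/(2\rho)} .
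\]
By \eqref{e:sub} and the local bound for subsolutions \cite[Theorem 8.17]{GT}, the supremum of $u^+$ over $B(x,2\rho)$ is at most $C\rho^{-d/2}$ times this norm.
\end{proof}

\subsection{Proof of Theorem~\ref{t:stable}}
For $n\geq0$, put
\[
\rho_n=2^{-n}\rho_0,\qquad\delta_n=\rho_n^{(1-\gamma)/2},\qquad\sigma_n=\frac\omega4+\sum_{i<n}\delta_i .
\]
Note that $\delta_n/\rho_n=\rho_n^{-(1+\gamma)/2}$, and that $(1+\gamma)/2>\gamma$ because $\gamma<1$. This is where the assumption $p>(d-1)/4$ is needed. It allows us to fix $\rho_0\leq\min(1/2,\omega/4)$ so small that $\mu(\rho_0)\leq1/\Lambda$ and, for all $n$,
\begin{equation}\label{e:scales}
\delta_n\geq8\rho_n,\qquad\sigma_n\leq\frac\omega2,\qquad C\rho_n^{-1-d/2}e^{-c\delta_n/(2\rho_n)}\leq\mu(\rho_{n+1}),
\end{equation}
with $c$ and $C$ from Lemma~\ref{l:Agmon}. Finally, put $\varepsilon=\min(\varepsilon_0,\frac12|B(0,\rho_0)|)$.

We prove the following statement by induction on $n$:
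\begin{itemize}
\item[$(P_n)$] if $|x|\in T$ and $\tau(x)>\sigma_n$, then $u\leq-\mu(\rho_n)$ on at least half of $B(x,\rho_n)$.
\end{itemize}
For $n=0$ the ball lies in $\cA$, and $(P_0)$ follows from \eqref{e:mostly}. Assume $(P_n)$. By Lemma~\ref{l:Agmon} and \eqref{e:scales},
\begin{equation}\label{e:small}
u\leq\mu(\rho_{n+1})\ \text{ on } B(x,2\rho_n)\qquad\text{whenever }\tau(x)>\sigma_{n+1}.
\end{equation}
If in addition $|x|\in T$, then \eqref{e:small} and $(P_n)$ are the hypotheses of Lemma~\ref{l:log} with $\rho=\rho_n$. Its conclusion is $(P_{n+1})$.

So \eqref{e:small} holds for all $n$. By \eqref{e:depth} and \eqref{e:scales}, it applies to every $x\in\cA'$. Since $\mu(\rho_n)\to0$, we get $u\leq0$ on $\cA'$, as claimed.

\section{Eigenfunctions in a small well}\label{s:well}

Here we prove Theorem~\ref{t:well}. Write $B_t=B(0,t)$.

We first choose the model well. Let $\varphi_0$ be a normalized radial Dirichlet eigenfunction of $-\Delta$ on $B_1$ with at least $2N+1$ nodal domains and with $\varphi_0(0)<0$. It has the required alternating signs on the closures of $2N+1$ concentric shells in $B_1$. The eigenfunctions with the same eigenvalue which are orthogonal to $\varphi_0$ have zero spherical means, so they vanish at the origin. On this eigenspace, the quadratic form $|B_\sigma|^{-1}\int_{B_\sigma}f^2$ tends, as $\sigma\to0$, to the rank one form $f(0)^2$. Hence, for small $\sigma$, its largest eigenvalue is simple, with an eigenvector close to $\varphi_0$. Put $Q=t1_{B_\sigma}$ with $t>0$ small. By first order perturbation theory and interior elliptic estimates, the Dirichlet operator $-\Delta+Q$ on $B_1$ has a \emph{simple} eigenvalue $E$ whose normalized eigenfunction $\varphi$ has the same strict signs as $\varphi_0$ on the closed shells. We extend $Q$ and $\varphi$ by zero.

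We may assume that $0\in\Omega$. Since $p<d/2$, we can choose $a_n\to0$ so that $na_n^{d/p-2}\to0$ and $B_{3a_n}\subset\Omega$. Put
\[
V_n(x)=V(x)+a_n^{-2}\bigl(Q+n1_{B_3\setminus B_1}\bigr)(x/a_n)+W_n(x).
\]
Here $0\leq W_n\leq1/n$ is chosen by Lemma~\ref{l:simple} so that all eigenvalues of $H_{V_n}$ not exceeding $(E+1)a_n^{-2}$ are simple. Then $V_n\geq V$ is bounded, and $\|V_n-V\|_{L^p}\to0$. After dilation, $a_n^2H_{V_n}$ becomes the Dirichlet operator
\[
H_n=-\Delta+Q+n1_{B_3\setminus B_1}+Q_n
\]
on $a_n^{-1}\Omega$, where $Q_n\geq0$ and $\|Q_n\|_{L^\infty}\to0$. Let $q_n$ be its quadratic form. It suffices to show that, along a subsequence, $H_n$ has eigenfunctions with eigenvalues at most $E+1$ which converge to $\varphi$ locally uniformly in $B_1$.

First we show that the spectral measure of $\varphi$ concentrates at $E$. Let
\[
g=(E+1)(H_n+1)^{-1}\varphi-\varphi,\qquad\|g\|_*^2=q_n(g)+\|g\|^2 .
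\]
Green's formula in $B_1$ gives
\[
\|g\|_*^2=E\langle\varphi,g\rangle-q_n(\varphi,g)=-\int_{\partial B_1}g\,\partial_{\mathbf n}\varphi-\int Q_n\varphi g .
\]
The normal derivative $\partial_{\mathbf n}\varphi$ is bounded, and by the trace inequality
\[
\|g\|^2_{L^2(\partial B_1)}\leq C\|g\|_{L^2(B_3\setminus B_1)}\|g\|_{H^1(B_3\setminus\overline{B_1})}\leq Cn^{-1/2}\|g\|_*^2 .
\]
Therefore $\|g\|\leq\|g\|_*\leq C(n^{-1/4}+\|Q_n\|_{L^\infty})\to0$. If $v_k$ is an orthonormal basis of eigenfunctions of $H_n$, with eigenvalues $e_k$, then
\[
\|g\|^2=\sum_k\Bigl(\frac{E-e_k}{e_k+1}\Bigr)^2\langle\varphi,v_k\rangle^2 .
\]
So there are $\delta_n\to0$ such that, for large $n$,
\begin{equation}\label{e:window}
\sum_{|e_k-E|\leq\delta_n}\langle\varphi,v_k\rangle^2\geq\frac12 .
\end{equation}

This sum may have very many terms, and no single $v_k$ need be concentrated in the well. However, \eqref{e:sup} holds on every bounded domain. Applied to $H_n$, it gives
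\[
\sum_{|e_k-E|\leq\delta_n}\|v_k\|^2_{L^2(B_3)}\leq C_3,\qquad C_3=|B_3|(E+1)^{d/2},
\]
once $\delta_n\leq1$. Comparing this with \eqref{e:window}, we find an eigenfunction $w_n$ of $H_n$, with eigenvalue within $\delta_n$ of $E$, such that
\[
\langle\varphi,w_n\rangle=1,\qquad\|w_n\|^2_{L^2(B_3)}\leq2C_3 .
\]
Test its equation with $\chi^2w_n$, where $\chi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. We obtain
\[
\int_{B_2}|\nabla w_n|^2+n\int_{B_2\setminus B_1}w_n^2\leq C .
\]
Hence a subsequence converges weakly in $H^1(B_2)$ to a function $w$ which vanishes on $B_2\setminus B_1$. So $w\in H^1_0(B_1)$. In $B_1$ we have $(-\Delta+Q)w=Ew$, and $\langle\varphi,w\rangle=1$. Since $E$ is simple, $w=\varphi$. The potentials are uniformly bounded in $B_1$, so the convergence is locally uniform there. Thus, for large $n$ in the subsequence, $V'=V_n$ has the properties stated in Theorem~\ref{t:well}.

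The assumption $p<d/2$ was used only to make the well small in $L^p$. Theorem~\ref{t:stable} holds for all finite $p\geq1$ with $p>(d-1)/4$, but we do not know whether part (2) of Theorem~\ref{t:main} extends to $p\geq d/2$.

\end{document}
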